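# The exact capacity of distributed storage at every repair rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A storage system has $N$ nodes of $c$ bits that fail at random. A repairer may read data at $\rho$ times the rate at which data is erased. Luby, and Luby and Richardson, showed that the fraction of the raw storage that can be kept reliably is $1-(1+o(1))/(2\rho)$ as $\rho\to\infty$. We show that for every $\rho>0$ this capacity is exactly
$$C(\rho)=\rho\ln(1+1/\rho),$$
with an exponentially strong converse. The optimal algorithm disproves a conjecture of Luby and Richardson at every storage overhead. We also find the second-order term: keeping the data for $T$ node lifetimes costs a further $(1+o(1))\sqrt{\rho N\ln T}/(1+\rho)$ nodes. Finally, we determine the capacity for every continuous lifetime distribution with finite mean.

## 1. Introduction

### 1.1 Previous results

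Let $\rho$ be the ratio of the read rate to the erasure rate. Let $\beta$ be the storage overhead, so that the source has $(1-\beta)Nc$ bits. The following results are known as $N\to\infty$.

* The regenerating codes of Dimakis et al. [4] achieve $\rho=1/(2\beta)$ for $\beta\le 1/2$; see [2, §II].
* Liquid storage [3] achieves $\rho=(1-\beta)/(-\ln(1-\beta))$.
* Luby and Richardson [1] repair every object once per $\beta-\ln(1-\beta)$ mean node lifetimes, which gives
$$\rho_{\rm LR}(\beta)=\frac{1-\beta}{\beta-\ln(1-\beta)}.$$
Their analysis is written for $\beta\le1/3$. They conjecture that the factor $\beta-\ln(1-\beta)$ is optimal.
* Luby [2] proved that every repairer needs $\rho\ge(1-o(1))/(2\beta)$ as $\beta\to0$. His analysis is restricted to $\beta\le1/2$. For fixed $\beta$, I recall his bound as $(1-\beta)/(-\ln(1-2\beta))$; nothing below depends on that form.

The last two results together give the capacity formula $1-1/(2\rho)$ for large $\rho$, which is the main theorem of [1]. To my knowledge the capacity was not known for any fixed $\rho$. The results in [5, 6] concern the regenerating-code model, which prescribes the form of each repair.

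### 1.2 Model

We use the model of [2], with a slightly more powerful repairer and recoverer.

**Nodes.** There are $N$ positions, each occupied by a node of $c\ge N$ bits. Failures at the positions are independent Poisson processes of rate $1$, so bits are erased at rate $Nc$. When a node fails, a new all-zero node is *born* in its position.

**Source.** The source is a uniform string of $B$ bits. The source, the failures and a random seed are independent.

**Repairer.** The repairer has a reliable memory of $v$ bits. The initial contents of the nodes and the memory are any function of the source and the seed. Whether the repairer acts at time $t$, and what it does, is determined by $t$, its memory, the failure history up to $t$, and the seed. It acts finitely often in bounded time, and an action simultaneous with a failure follows that failure. There are two actions, each of which may update the memory.

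* A *read* obtains $f(\text{content})$ from one node, for a chosen function $f:\{0,1\}^c\to\{0,1\}^\ell$. It costs $\ell$ bits.
* A *write* applies a chosen map to the content of one node. It is free.

A repairer is *plain* if its reads only fetch stored bits and its writes only overwrite bits. Plain repairers are allowed in [2], where it is assumed that $v\ll Nc$. The general class above contains all repairers of [2], including those with local computation.

**Recovery.** The recoverer sees the nodes, the memory, the failure history and the seed. Let $\mathcal D_T$ be the event that it outputs the source correctly at time $T$.

**Units.** Amounts of data are measured in units of $c$ bits. Let $A(t)$ be the amount read during $(0,t]$, and put
$$K=(B-v)/c.$$
A repairer has *peak rate* $\rho$ if $A(t)-A(s)\le\rho N(t-s)+1$ for all $s<t$.

Throughout, $\rho>0$ is fixed and
$$\tau=\ln(1+1/\rho),\qquad C=C(\rho)=\rho\tau=\frac{\tau}{e^\tau-1},\qquad V=\frac{\rho}{2(1+\rho)^2}.$$

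### 1.3 New results

**Theorem 1 (capacity).** For every $\delta>0$ there are $\gamma,T_0>0$ such that the following hold for all large $N$.

(a) There is a plain repairer of peak rate $\rho$, with $O(N\log N)$ bits of memory, that stores $B\ge(C-\delta)Nc$ bits. For every $T$, it keeps the source recoverable throughout $[0,T]$ with probability at least $1-(1+T)e^{-\gamma N}$. It writes each bit of each node at most once.

(b) If $K\ge(C+\delta)N$ and $T\ge T_0$, then every repairer satisfies
$$\mathbb P\big(\mathcal D_T\text{ and }A(T)\le\rho NT\big)\le e^{-\gamma N}.$$

So for $v=o(Nc)$ the capacity is $C(\rho)$ under both peak and average rate constraints. For $\rho>1$ we have $C(\rho)=1-\frac1{2\rho}+\frac1{3\rho^2}-\cdots$, and the first two terms are the theorem of [1, 2].

**Corollary.** At overhead $\beta\in(0,1)$ the optimal read ratio is $\rho^*(\beta)=(1-\beta)/\tau$, where $\tau>0$ solves $\tau/(e^\tau-1)=1-\beta$. Moreover $\rho^*(\beta)<\rho_{\rm LR}(\beta)$, so the conjecture of [1] fails for every $\beta$.

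*Proof.* The function $C$ increases continuously from $0$ to $1$, so the first claim restates Theorem 1. Put $y=1-\beta$ and $z=ye^\tau=y+\tau$. Then $z=\tau/(1-e^{-\tau})>1$ and $z-\ln z=y-\ln y$. Comparing power series gives $e^\beta<1-\ln(1-\beta)$, that is, $e^\beta-\beta<y-\ln y$. Since $x-\ln x$ increases on $[1,\infty)$, we get $z>e^\beta$. Hence $\tau=\ln z-\ln y>\beta-\ln(1-\beta)$. ∎

| $\beta$ | $0.1$ | $1/3$ | $1/2$ | $2/3$ | $0.9$ |
|---|---|---|---|---|---|
| $\rho_{\rm LR}$ | 4.383 | 0.902 | 0.419 | 0.189 | 0.0312 |
| $\rho^*$ | 4.345 | 0.874 | 0.398 | 0.175 | 0.0277 |

**Theorem 2 (second-order term).** Let $T=T(N)$ satisfy $\ln T/\ln N\to\infty$ and $(\ln T)/N\to0$. Fix $\varepsilon\in(0,1)$, and put
$$\Delta=\sqrt{2VN\ln T}=\frac{\sqrt{\rho N\ln T}}{1+\rho}.$$

(a) If $K\le NC-(1+\varepsilon)\Delta$ and $v\ge2c$, then some repairer of peak rate $\rho$ keeps the source recoverable throughout $[0,T]$ with probability $1-o(1)$. If $v\ge3\Delta c$, it can be taken to be plain.

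(b) If $K\ge NC-(1-\varepsilon)\Delta$, then every repairer of peak rate $\rho$ has $\mathbb P(\mathcal D_T)=o(1)$.

Thus the largest source that can be kept for time $T$ has
$$B=v+c\left[N\rho\ln\Big(1+\frac1\rho\Big)-(1+o(1))\frac{\sqrt{\rho N\ln T}}{1+\rho}\right]$$
bits. The memory $3\Delta c$ is $o(Nc)$, as [2] requires. I do not determine the second-order term for plain repairers with much less memory.

For the last result, let the lifetimes be i.i.d. with mean $1$ and continuous survival function $S$, where $S(0)=1$. The positions are independent stationary renewal processes, and the ages of the nodes are known. A *plan* is a finite sequence of ages $0=a_0<a_1<\dots<a_n$, with $n\ge0$. Define
$$C_S(\rho)=\sup\Big\{\mathbb E\sum_{i\ge1}(a_i-a_{i-1})S(a_i)\ :\ \mathbb E\sum_{i\ge1}S(a_i)\le\rho\Big\},$$
where the supremum is over random plans. This is a constrained form of the inspection problem of Barlow, Hunter and Proschan [8].

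**Theorem 3 (general lifetimes).**

(a) For every $\delta>0$ there is $\gamma>0$ such that, for large $N$, some plain repairer with $v\le\delta Nc$, $K\ge(C_S(\rho)-\delta)N$ and $\mathbb EA(t)\le\rho Nt$ keeps the source recoverable throughout $[0,e^{\gamma N}]$ with probability $1-o(1)$.

(b) If $N,T\to\infty$, $\mathbb EA(T)\le\rho NT$ and $\mathbb P(\mathcal D_T)\to1$, then $\limsup K/N\le C_S(\rho)$.

## 2. The algorithm: proof of Theorem 1(a)

As in liquid storage [3], objects are repaired lazily in cyclic order. The difference is that each node holds data of only one object, and all new nodes are given to the next object to be repaired. Almost no storage then stands empty.

**Parameters.** Fix an integer $m\ge2$ and $\eta\in(0,1)$. Put
$$h=\tau/m,\qquad q=e^{-h},\qquad p=\rho q(1-q),\qquad k=\lfloor(1-\eta)pN\rfloor .$$
Let $w=\lceil\log_2N\rceil$ and $n=\lfloor c/w\rfloor$. The source consists of $m$ objects, indexed modulo $m$. Each object consists of $n$ stripes of $k$ symbols of $\mathbb F_{2^w}$. Each stripe is encoded with an $[N,k]$ Reed–Solomon code.

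**Placement.** Use the seed to extend the failure processes to negative times. Let $I_i=(ih,(i+1)h]$ for $i\in\mathbb Z$. A node born in $I_{i-1}$ belongs to object $i \bmod m$ for its whole life. A node in position $j$ is *full* if it holds coordinate $j$ of every stripe of its object. At time $0$, all nodes born before $I_{-1}$ are made full.

**Repair.** During $I_i$, for $i\ge0$, the repairer processes the stripes of object $i\bmod m$ in turn. For each stripe it does the following.

1. It reads $k$ symbols from distinct living nodes of that object that were born before $I_{i-1}$. If it cannot, it stops for good.
2. It decodes the stripe.
3. It writes the appropriate symbol to each living node born in $I_{i-1}$.

The $kn$ symbol reads occur at the times $ih+jh/(kn)$, for $1\le j\le kn$.

The read rate is $knw/h\le pNc/h\le\rho Nc$, and a single read has $w\le c$ bits. So the peak rate is $\rho$. The memory holds one stripe, and no bit of a node is written twice.

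**Reliability.** Let $Z_i$ be the number of nodes alive at time $(i+1)h$ that were born in $I_{i-1-lm}$ for some $l\ge1$. A position contributes to $Z_i$ exactly when its last failure up to time $(i+1)h$ lies in one of these intervals. This has probability
$$\sum_{l\ge1}(1-q)q^{lm+1}=\frac{q(1-q)}{e^\tau-1}=p.$$
Positions are independent, so $Z_i$ is binomial with parameters $N,p$. The Chernoff bound gives $\mathbb P(Z_i<k)\le e^{-\eta^2pN/2}$.

Suppose $Z_i\ge k$ for $0\le i\le\lfloor T/h\rfloor+m-1$. We argue by induction on $i$. If the earlier repairs succeeded, the nodes counted by $Z_i$ are alive and full throughout $[(i-m+1)h,(i+1)h]\cap[0,\infty)$. So object $i\bmod m$ is recoverable throughout that interval, and the repair in $I_i$ succeeds.

For each object these intervals cover $[0,T]$. The probability of a loss in $[0,T]$ is therefore at most
$$m(1+T/\tau)\,e^{-\eta^2pN/2}.$$

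**Size.** We have $B=mknw$. As $N\to\infty$, uniformly in $c\ge N$,
$$\frac{B}{Nc}\to(1-\eta)mp=(1-\eta)\,C\,\frac{q(1-q)}h\ge(1-\eta)\Big(1-\frac{3h}2\Big)C.$$
Taking $m$ large and $\eta$ small proves Theorem 1(a). ∎

## 3. The converse: proof of Theorem 1(b)

### 3.1 Compression

Consider a *window* $(s,s']\subseteq(0,T]$. Call the $N$ nodes alive at time $s$ *old*. Let $r_j(t)$ be the amount read from old node $j$ during $(s,t]$; reads from its successors are not included. Put
$$Y=\#\{\text{old nodes alive at }s'\}+\sum_{j\text{ failed by }s'}\min(1,r_j(s')).$$
The following lemma is a version of Luby's replay argument [2]. It holds for any lifetime distribution.

**Lemma 4.** $\mathbb P(\mathcal D_T\text{ and }Y\le K-3)\le2^{-N}$.

*Proof.* Fix the seed and all the failures. Flag each old node that fails in the window and has $r_j(s')<1$. Write down the following, in order:

* the memory at time $s$;
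* the $N$ flags;
* the contents at time $s$ of the unflagged old nodes;
* the answers given by flagged nodes during the window, chronologically.

This string has $v+N+cY$ bits.

From the string we can replay the window. We maintain the contents of all unflagged and newborn nodes, skip writes to flagged nodes, and answer reads of flagged nodes from the transcript. At time $s'$ no flagged node remains. So the string determines the whole state at $s'$, and hence the recoverer's output at $T$.

Distinct correctly recovered sources therefore give distinct strings. If $Y\le K-3$, the string has length at most $B+N-3c$. There are fewer than $2^{B+N-3c+1}\le2^{B-N}$ such strings. ∎

### 3.2 An exact identity

Until Section 6, every window has the form $(s,s+\tau]$. For $s\le t\le s+\tau$ define:

* $u_j(t)=(1-r_j(t))^+$ while old node $j$ is alive, and $u_j(t)=0$ afterwards;
* $U(t)=\sum_ju_j(t)$, the amount still unread;
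* $G(t)=\sum_j\min(1,r_j(t))$, the amount usefully read;
* $L(t)=N-U(t)-G(t)$, the amount lost unread.

The process $L$ changes only when an old node $j$ fails, and it then jumps by $u_j(t-)$. Also $0\le dG\le dA$. Put
$$\phi(t)=e^{-(s+\tau-t)},\qquad M(t)=\int_{(s,t]}\phi\,dL-\int_s^t\phi\,U\,dt',\qquad \Gamma(t)=\int_s^t\phi^2\sum_ju_j^2\,dt' .$$
Written without an argument, $M$ and $\Gamma$ denote the values at $s+\tau$. Note that $\Gamma\le N/2$.

Since $\phi'=\phi$ and $dU=-dL-dG$, we have $d(\phi U)=-dM-\phi\,dG$. Hence
$$\phi(t)U(t)=Ne^{-\tau}-M(t)-\int_{(s,t]}\phi\,dG. \tag{1}$$
Since $Y=U(s+\tau)+G(s+\tau)$, it follows that
$$Y=Ne^{-\tau}+\int_{(s,s+\tau]}(1-\phi)\,dG-M. \tag{2}$$

Use the filtration generated by the source, the seed and the failures so far. The process $M$ is a sum of integrals of the predictable processes $\phi(t)u_j(t-)\in[0,1]$ against independent compensated Poisson processes. Let $\psi(x)=e^x-1-x$. By the exponential formula for Poisson integrals, for every real $\theta$,
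$$\exp\Big(\theta M(t)-\int_s^t\sum_j\psi(\theta\phi u_j)\,dt'\Big) \tag{3}$$
is a local martingale starting at $1$. It is bounded, so it is a martingale.

For $|x|\le1$ we have $\psi(x)\le x^2$. Apply Doob's maximal inequality to (3) with $\theta=\pm\zeta$, and use $\Gamma\le N/2$. For $0<\zeta\le1$ this gives
$$\mathbb P\big(\sup_t|M(t)|\ge\zeta N\big)\le2e^{-\zeta^2N/2}. \tag{4}$$
This holds conditionally on the past at time $s$, for every repairer.

Finally, put $\kappa=\int_s^{s+\tau}(1-\phi)\,dt=\tau-1+e^{-\tau}$. Since $(1+\rho)e^{-\tau}=\rho$,
$$e^{-\tau}+\rho\kappa=C. \tag{5}$$

### 3.3 Averaging over windows

Choose $0<\zeta<\min(1,\delta/4)$ and $T_0>\tau$ such that
$$(1-\zeta)(1-\tau/T_0)(\rho\kappa+\delta/2)>\rho\kappa.$$

Call $s\in[0,T-\tau]$ *bad* if its window has $|M|\ge\zeta N$, or if $\mathcal D_T$ holds and its window has $Y\le K-3$. By (4) and Lemma 4, each $s$ is bad with probability at most $3e^{-\zeta^2N/2}$. By Fubini's theorem and Markov's inequality, the bad set has measure at most $\zeta(T-\tau)$, except with probability $3\zeta^{-1}e^{-\zeta^2N/2}$.

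Suppose the bad set is this small and $\mathcal D_T$ holds. For $N\ge12/\delta$ and every $s$ that is not bad, (2) and (5) give
$$\int_{(s,s+\tau]}\big(1-e^{-(s+\tau-t)}\big)\,dA(t)\ \ge\ K-3-Ne^{-\tau}-\zeta N\ \ge\ (\rho\kappa+\delta/2)N.$$
Integrate over $s$. Each read receives total weight at most $\kappa$, so
$$\kappa A(T)\ge(1-\zeta)(T-\tau)(\rho\kappa+\delta/2)N>\kappa\rho NT.$$
This proves Theorem 1(b). ∎

## 4. Second-order achievability: proof of Theorem 2(a)

### 4.1 A coding lemma

A *schedule* is a rule that uses the failure history and the seed to choose times at which whole nodes are read. Reads and failures are called *events*. We assume that almost surely no two events are simultaneous.

A living node is *good* at time $t$ if it will be read at some time after $t$. Let $Q(t)$ be the number of good nodes. An event changes the status of its own position only. A node is good just before it is read, and it is not good just before it fails.

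A repairer that knew the future could keep the data uncoded on the good nodes. Random linear coding does as well without that knowledge. The method is the standard one of network coding [7], applied to storage in [4].

**Lemma 5.** Fix a schedule and integers $0\le k_-\le k_+\le N$. Let $n$ be the number of events in $[0,T]$. If $v\ge2c$, there is a repairer with $K=k_--2$ that reads according to the schedule and whose probability of loss in $[0,T]$ is at most
$$\mathbb P\big(Q(t)\notin[k_-,k_+]\text{ for some }t\le T\big)+N(1+\mathbb En)2^{-c}.$$
If $v\ge(k_+-k_-+2)c$, it can be taken to be plain.

*Proof.* Regard each node as one symbol of $\mathbb F=\mathbb F_{2^c}$. Reserve $2c$ bits of memory as workspace. Any memory not otherwise used holds uncoded source bits. All coding coefficients below are independent and uniform, and independent of the schedule.

*Plain repairer.* Keep a buffer of $d=k_+-k_-$ symbols in memory. Initialize the nodes and the buffer by a random linear map of $k_+$ source symbols. Then $B=ck_++v-(d+2)c$, so $K=k_--2$.

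At each event, multiply the vector formed by the buffer and the affected node by a fresh random $(d+1)\times(d+1)$ matrix, and store the result in the same places. At a failure the new node is known to hold zero, so no read is needed.

*Repairer with $v\ge2c$.* Initialize the vector $y\in\mathbb F^N$ of node contents by a random linear map of $k_-$ source symbols. Again $K=k_--2$. After reading node $j$, replace $y$ by $y+y_jb$, for a fresh random $b\in\mathbb F^N$. Each write here asks a node to add a symbol to its content.

*Analysis.* Condition on the failures and the schedule, and suppose $k_-\le Q\le k_+$ on $[0,T]$. We claim that some choice of coefficients makes the linear map from the coded source symbols to the state at time $T$ injective.

For the plain repairer, maintain the following invariant. Each good node holds its own source symbol, the other $k_+-Q(t)\in[0,d]$ source symbols are in the buffer, and everything else is zero. A failure destroys no source symbol. At each event a permutation matrix restores the invariant.

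For the other repairer, keep each source symbol on its own good node, and zero elsewhere. Suppose a node $j$ holding a source symbol is read. Afterwards at least $k_-$ nodes are good, so some good node $i$ holds none of the other $k_--1$ symbols. Take $b=e_i-e_j$, where $e_i$ is the $i$th unit vector. This proves the claim.

So some maximal minor of the map is a nonzero polynomial in the coefficients. Its degree is at most $N(n+1)$. By the Schwartz–Zippel lemma it vanishes with probability at most $N(n+1)2^{-c}$. Injectivity at time $T$ implies injectivity at all earlier times. ∎

### 4.2 The schedule

Keep the nodes in a queue. At each time $t_l=l/(\rho N)$, for $l\ge1$, read the node at the head and move it to the tail. A failed node leaves the queue, and its replacement joins the tail. This schedule has peak rate $\rho$.

Fix $s=t_l$ with $l\ge0$, and condition on the past. List the nodes in their queue order at time $s$. Extend the list by infinitely many fictitious nodes with independent exponential lifetimes.

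Until the $N$ real entries are exhausted, the $i$th read after $s$ takes the first living entry beyond the entry read previously. Let $X_i$ be the number of entries by which this scan advances. Each entry not yet scanned is alive at that moment with probability $p_i=e^{-i/(\rho N)}$, independently. So the $X_i$ are independent geometric variables with means $1/p_i$, and
$$Q(s)\ge k\iff \Sigma_k:=X_1+\dots+X_k\le N.$$

Note that $\Delta\to\infty$ and $\Delta=o(N)$. For $k=NC+x$ with $x=O(\Delta)$, using $\rho(e^\tau-1)=1$, we have
$$\mathbb E\Sigma_k=\rho N\big(e^{k/(\rho N)}-1\big)+O(1)=N+e^\tau x+o(\Delta),$$
$$\operatorname{Var}\Sigma_k=\sum_{i\le k}\big(p_i^{-2}-p_i^{-1}\big)\sim\rho N\int_0^\tau(e^{2t}-e^t)\,dt=\frac N{2\rho}=e^{2\tau}VN.$$
The $p_i$ with $i\le k$ are bounded away from $0$. So for small $|\theta|$,
$$\ln\mathbb E\,e^{\theta(\Sigma_k-\mathbb E\Sigma_k)}=\tfrac12\theta^2\operatorname{Var}\Sigma_k+O(N|\theta|^3).$$

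Take $k_\pm=\lfloor NC\pm(1+\varepsilon/2)\Delta\rfloor$. Apply the Chernoff bound with $|\theta|=e^\tau|x|/\operatorname{Var}\Sigma_k=o(1)$. It gives
$$\mathbb P(Q(s)<k_-)+\mathbb P(Q(s)\ge k_+)\le T^{-(1+\varepsilon/2)^2+o(1)}.$$

There are $T^{1+o(1)}$ indices $0\le l\le\rho NT+1$. So with probability $1-o(1)$ we have $k_-\le Q(t_l)<k_+$ for all of them. Failures do not decrease $Q$, and a read decreases it by at most one. Hence $Q(t_l)\le Q(t)\le Q(t_{l+1})+1$ for $t_l\le t<t_{l+1}$, and $k_-\le Q\le k_+$ on $[0,T]$.

Now apply Lemma 5. Its second error term is $O(N^2T2^{-N})=o(1)$. For large $N$ we have $k_--2\ge NC-(1+\varepsilon)\Delta$ and $k_+-k_-+2\le3\Delta$. A smaller source can be padded. This proves Theorem 2(a). ∎

## 5. Second-order converse: proof of Theorem 2(b)

The fluctuations of $M$ are governed by $\Gamma$, which the repairer can reduce by reading many nodes partially. We show that this option is not available near capacity. Overlapping windows force almost every node to be read all at once, and this fixes $\Gamma$.

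In this section the constants in $O(\cdot)$ depend only on $\rho$. Fix a large integer $J$, to be chosen in terms of $\rho$ and $\varepsilon$, and then let $N\to\infty$.

Cut $[0,T]$ into blocks of length $(J+1)\tau$. We study one block and shift time so that it starts at $0$. All estimates hold conditionally on the past at the start of the block, uniformly.

The *grid windows* of the block start at the times $i\tau/J$, for $0\le i\le J^2$. The last one starts at $s^*=J\tau$. Define two events.

* $\mathcal P$: every grid window has $Y>K-3$.
* $\mathcal R$: every grid window has $\sup_t|M(t)|\le N/J^4$, and at most $2Ne^{-(J-1)\tau}$ positions have no failure in $(\tau,s^*]$.

By (4) and the Chernoff bound, $\mathbb P(\mathcal R^c)\le e^{-\gamma N}$ for some $\gamma=\gamma(\rho,J)>0$ and all large $N$.

### 5.1 Rigidity

**Lemma 6.** For large $N$, on $\mathcal P\cap\mathcal R$, the last grid window satisfies
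$$M\le(1-\varepsilon)\Delta+4\qquad\text{and}\qquad\Gamma=VN+O(N/J).$$

*Proof.* **Step 1: almost no reads are wasted.** In a grid window starting at $s$, put
$$g(t)=\rho N(t-s)+1-G(t).$$
The peak constraint gives $g\ge0$. Over the window we have $\int(1-\phi)\,dG=\int\phi\,G\,dt$ and $\int\phi(t)(t-s)\,dt=\kappa$. So (2) and (5) give
$$Y\le NC+1-M-\int\phi\,g\,dt.$$
On $\mathcal P$, the hypothesis on $K$ therefore gives
$$M+\int\phi\,g\,dt\le(1-\varepsilon)\Delta+4.$$
This proves the bound on $M$. Since $\Delta=o(N)$ and $\phi\ge e^{-\tau}$, on $\mathcal P\cap\mathcal R$ it also gives $\int g\,dt=O(N/J^4)$.

As $G$ is nondecreasing, $g(t)\le g(t')+\rho N(t-t')$ for $t'\le t$. Average this over $t'\in[t-J^{-2},t]$, or take $t'=s$ if $t<s+J^{-2}$. We obtain
$$\sup_tg(t)=O(N/J^2). \tag{6}$$
Integration by parts now gives $\int_{(s,t]}\phi\,dG=\rho N(\phi(t)-e^{-\tau})+O(N/J^2)$. Substituting in (1),
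$$U(t)=\rho N\big(1/\phi(t)-1\big)+O(N/J^2). \tag{7}$$
In particular $U(s+\tau)=O(N/J^2)$.

**Step 2: the amounts read are nearly integers.** Let $\|\cdot\|$ denote distance to the nearest integer. For a node $x$, let $F_x(t)$ be the amount read from $x$ during $(0,t]$. It is zero before $x$ is born.

The total amount read in a grid window is at most $\rho N\tau+1$. So the amount read but not counted in $G$ is at most $g(s+\tau)$. This uncounted amount consists of all reads from nodes that are not old, together with the excesses $(r_j-1)^+$ of old nodes. An old node that survives the window has $|r_j-1|=u_j+(r_j-1)^+$ at time $s+\tau$. Hence, by (6) and (7),
$$\sum_{x\text{ alive at }s+\tau}\|F_x(s+\tau)-F_x(s)\|\le U(s+\tau)+g(s+\tau)=O(N/J^2). \tag{8}$$

Let $t\in[s^*,s^*+\tau]$ be a multiple of $\tau/J$. The $J$ windows starting at $t-\tau,\dots,t-J\tau$ are grid windows, and $t-J\tau\le\tau$.

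Let $x$ be alive at $t$ and born after $\tau$. Then $F_x(t)$ is the sum of the increments of $F_x$ over these $J$ windows. At the end of each of them, $x$ is either alive or not yet born, and in the second case the increment is zero. So (8) and the triangle inequality give
$$\sum_{x\text{ alive at }t,\ \text{born after }\tau}\|F_x(t)\|=O(N/J). \tag{9}$$

**Step 3: the last window.** Let $t$ be as in Step 2. An old node $x$ of the last window that is alive at $t$ satisfies
$$0\le u_x(t)-u_x(t)^2\le\|r_x(t)\|\le\|F_x(t)\|+\|F_x(s^*)\|.$$
On $\mathcal R$, only $O(N/J)$ old nodes were born by time $\tau$. So (9), applied at $t$ and at $s^*$, and (7) give
$$\sum_ju_j(t)^2=U(t)+O(N/J)=\rho N\big(1/\phi(t)-1\big)+O(N/J).$$
The left side is nonincreasing in $t$, and $1/\phi$ is Lipschitz. So the estimate extends to all $t$ in the window. Therefore
$$\Gamma=\rho N\int(\phi-\phi^2)\,dt+O(N/J)=\tfrac12\rho N(1-e^{-\tau})^2+O(N/J)=VN+O(N/J).\qquad∎$$

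### 5.2 A block fails with probability much larger than $1/T$

We use exponential tilting, as in Cramér's lower bound. Put
$$\xi=\varepsilon^2/8,\qquad\alpha_0=1-\varepsilon,\qquad\alpha=1-\varepsilon/2,\qquad\mathcal H=\mathcal P\cap\mathcal R.$$
By Lemma 6 we can choose $J$ so that, on $\mathcal H$, the last window has $|\Gamma/(VN)-1|<\xi$.

In that window, let $\sigma$ be the first time at which $\Gamma(t)$ reaches $(1+\xi)VN$, or the end of the window if there is no such time. Put
$$\mu=\frac{M(\sigma)}{\Delta},\qquad\nu=\frac{\Gamma(\sigma)}{VN},\qquad W_z=T^{\,2z\mu-z^2\nu}\quad(0<z\le1).$$
We always have $\nu\le1+\xi$. On $\mathcal H$, the time $\sigma$ is the end of the window, so $\mu\le\alpha_0+o(1)$ and $\nu\ge1-\xi$.

Take $\theta=z\Delta/(VN)=o(1)$ in (3), and stop at $\sigma$. We have $\psi(x)=\frac12x^2(1+O(|x|))$ for $|x|\le 1$, and $\Delta^2=2VN\ln T$. So the stopped martingale equals $W_zT^{o(1)}$, uniformly over outcomes. Hence
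$$\mathbb EW_z=T^{o(1)}. \tag{10}$$

On $\mathcal H$,
$$\frac{W_\alpha}{W_{\alpha_0}}=T^{\,2(\alpha-\alpha_0)\mu-(\alpha^2-\alpha_0^2)\nu}\le T^{-(\alpha-\alpha_0)^2+\xi+o(1)}=T^{-\varepsilon^2/8+o(1)}.$$
By (10), $\mathbb E[W_\alpha;\mathcal H]\le T^{-\varepsilon^2/8+o(1)}$, and therefore $\mathbb E[W_\alpha;\mathcal H^c]=T^{o(1)}$.

Also $W_\alpha^{1/\alpha}=W_1T^{(1-\alpha)\nu}$. Hölder's inequality and (10) give
$$\mathbb E[W_\alpha;\mathcal H^c]\le\big(\mathbb EW_\alpha^{1/\alpha}\big)^{\alpha}\,\mathbb P(\mathcal H^c)^{1-\alpha}\le T^{\alpha(1-\alpha)(1+\xi)+o(1)}\,\mathbb P(\mathcal H^c)^{1-\alpha}.$$
Thus $\mathbb P(\mathcal H^c)\ge T^{-\alpha(1+\xi)-o(1)}$, and $\alpha(1+\xi)\le1-3\varepsilon/8$. Since $\ln T=o(N)$, for large $N$ we get
$$\mathbb P(\mathcal P^c)\ge\mathbb P(\mathcal H^c)-e^{-\gamma N}\ge T^{-1+\varepsilon/4}.$$

### 5.3 Conclusion

There are $n=\lfloor T/((J+1)\tau)\rfloor$ complete blocks. The event $\mathcal P$ of a block is determined by the end of that block, and the bound above holds conditionally on the past. Apply Lemma 4 to every grid window of every block. This gives
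$$\mathbb P(\mathcal D_T)\le\big(1-T^{-1+\varepsilon/4}\big)^{n}+n(J^2+1)2^{-N}=o(1),$$
which proves Theorem 2(b). ∎

## 6. General lifetimes: proof of Theorem 3

Regard a plan as a list of inspection ages $a_1,\dots,a_n$ for a node whose lifetime is independent of the plan. Its *cost* $\sum S(a_i)$ is the expected number of inspections before failure. Its *value* $\sum(a_i-a_{i-1})S(a_i)$ is the expected age at the last such inspection, taken to be $0$ if there is none.

**(a)** Choose a random plan with mean cost at most $\rho$ and mean value $y\ge C_S(\rho)-\delta/4$. Every node, including each initial node, draws an independent copy and is read in full at those ages.

A node is good exactly until its last inspection. By the renewal-reward formula for stationary renewal processes, $Q(t)$ is binomial with parameters $N,y$ for every $t$. Likewise, each position has reads at mean rate at most $\rho$ and failures at mean rate $1$.

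Let $h=\delta/(16(1+\rho))$. The number of positions with an event in a given interval of length $h$ is binomial with mean at most $\delta N/16$. By Hoeffding's inequality, both of the following hold for a given $i$, except with probability exponentially small in $N$:

* $|Q(ih)-yN|\le\delta N/8$;
* at most $\delta N/8$ positions have an event in $(ih,(i+1)h]$.

For small $\gamma>0$, a union bound shows that $|Q(t)-yN|\le\delta N/4$ throughout $[0,e^{\gamma N}]$ with probability $1-o(1)$.

Lemma 5 does not depend on the lifetime distribution. Apply it with $k_-$ and $k_+$ the extreme integers of $[0,N]$ within $\delta N/4$ of $yN$, and with $v=(k_+-k_-+2)c$. Its second error term is $o(1)$ if $\gamma<\ln2$. This proves (a).

**(b)** We may assume that $K\ge3$ and that no reads occur after $T$. For a node $x$ alive at time $s$, let $w_x(s)$ be the minimum of $1$ and the amount read from $x$ after $s$. Put $w_x(s)=0$ if $x$ is not alive at $s$.

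For the window $(s,s+\sqrt T]$, the quantity $Y$ is at most $\sum_xw_x(s)$ plus the number of nodes that survive the window. That number has mean $N\int_{\sqrt T}^\infty S=o(N)$. Lemma 4 gives $\mathbb EY\ge(1-o(1))(K-3)$. Integrating over $0\le s\le T-\sqrt T$,
$$(1-o(1))(K-3)T\le\mathbb E\sum_x\int_0^Tw_x(s)\,ds+o(NT). \tag{11}$$
The nodes present at time $0$ contribute at most $N\int_0^T\int_s^\infty S(a)\,da\,ds=o(NT)$ to the sum.

Now let $x$ be the $i$th node born in a given position after time $0$, and let $\ell$ be its lifetime. Let $F(a)$ be the amount that would be read from $x$ up to age $a$ if $x$ never failed, with all other randomness unchanged. The birth time of $x$ and the step function $F$ are jointly independent of $\ell$. Since the repairer cannot see the future, $F$ describes the actual reads from $x$ at all ages below $\ell$.

Take an independent uniform $\omega\in(0,1]$. Assign to $x$ the plan formed by the distinct positive ages at which $F$ first reaches the levels $\omega,\omega+1,\omega+2,\dots$. Averaging over $\omega$ gives two facts.

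* The mean number of inspections before age $\ell$ is at most $F(\ell-)$, the amount actually read from $x$.
* For $0\le a<\ell$, there is an inspection in $(a,\ell)$ with probability $\min(1,F(\ell-)-F(a))$. This is the value of $w_x$ at age $a$. Integrating over $a$, the mean age at the last inspection equals $\int w_x$.

The expected number of births in $(0,T]$ is $NT$. So the mean counting measure of the plans of these nodes, divided by $NT$, is the law of a random plan. By the first fact, its mean cost is at most $\mathbb EA(T)/(NT)\le\rho$. Its mean value is therefore at most $C_S(\rho)$. By the second fact, these nodes contribute at most $NT\,C_S(\rho)$ to (11). Dividing (11) by $NT$ proves (b). ∎
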